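\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sid}{\operatorname{Sid}}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}

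\title[KSZ inequalities in high degree]{Sharpness of the Real Kahane--Salem--Zygmund Inequality in High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46G25, 60E15; Secondary 05B20, 15A60, 42C10}
\keywords{Kahane--Salem--Zygmund inequality, Gale--Berlekamp game, Khinchin inequality, Rademacher chaos, symmetric multilinear form, Hadamard matrix, Sidon constant}

\begin{document}

\begin{abstract}
Let $S_{m,n}$ be the smallest supremum norm of a real $m$-linear form on $\ell_\infty^n$ with coefficients $\pm1$. The Bohnenblust--Hille inequality gives $S_{m,n}\ge n^{(m+1)/2}/(1.3\,m^{0.365})$, and it has been asked whether the denominator can be replaced by a constant. We prove
\[
 S_{m,n}\ge c\,n^{(m+1)/2}
 \qquad\text{whenever } n\ge(2+\log m)^{C},
\]
with absolute constants $c,C>0$. In the remaining dimensions the loss is at most a power of $\log m$. The proof rests on a Khinchin inequality for Rademacher chaos whose constant does not depend on the degree. In the opposite direction, for $n\ge(3m)^{19}$ we construct symmetric sign forms of norm at most $Cm^{-1/4}\sqrt{m!}\,n^{(m+1)/2}$. This improves the bound obtained from random symmetric signs by the factor $m^{1/4}$, and it gives the same gain for the Sidon constant of homogeneous polynomials.
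\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Let $m\ge2$ and $1\le n_1\le\cdots\le n_m$. A \emph{sign form} is a real multilinear form
\[
 A(x^{(1)},\ldots,x^{(m)})
 =\sum_{i_1=1}^{n_1}\cdots\sum_{i_m=1}^{n_m}
 a_{i_1,\ldots,i_m}\,x^{(1)}_{i_1}\cdots x^{(m)}_{i_m},
 \qquad a_{i_1,\ldots,i_m}\in\{-1,1\}.
\]
Its norm $\|A\|$ is the maximum of $|A|$ on the product of the real unit cubes. Let $S_{m,\mathbf n}$ be the least such norm in dimensions $\mathbf n=(n_1,\ldots,n_m)$, abbreviated to $S_{m,n}$ when every $n_j$ equals $n$. This is the value of the $m$-dimensional Gale--Berlekamp switching game. The Kahane--Salem--Zygmund inequality \cite{Kahane} shows that $S_{m,n}$ is at most a multiple of $n^{(m+1)/2}$ for fixed $m$, and we are concerned with the dependence on $m$.

Good upper bounds come from Hadamard matrices \cite{PellegrinoRaposo}. Pellegrino, Raposo and Teixeira \cite[Theorem~B]{PRT} proved that, for an absolute constant $K$,
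\begin{equation}\label{eq:known-upper}
 S_{m,n}\le\exp\bigl(Kmn^{-5/6}\bigr)\,n^{(m+1)/2},
\end{equation}
and the exponential factor can be omitted when $n$ is a Hadamard order. Lower bounds have come from the Bohnenblust--Hille inequality, as in Montanaro's work on XOR games \cite{Montanaro}. The constants of Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} give
\begin{equation}\label{eq:known-lower}
 S_{m,n}\ge\frac{n^{(m+1)/2}}{1.3\,m^{0.365}}.
\end{equation}
Following a question of Montanaro, Ara\'ujo and Pellegrino \cite[\S1]{AraujoPellegrino} ask whether the denominator can be replaced by a universal constant. This is the case of sign forms in the Universality Conjecture of Pellegrino and Teixeira \cite{PTsharp}. For the larger completely bounded norm, the corresponding inequality holds with constant one \cite[Theorem~3.1]{ESP}.

Our first theorem gives a universal constant as soon as the dimension exceeds a power of $\log m$.

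\begin{maintheorem}[The lower bound]\label{thm:A}
There are absolute constants $c,C>0$ such that, for every $m\ge2$,
\begin{equation}\label{eq:A-constant}
 S_{m,n}\ge c\,n^{(m+1)/2}
 \qquad\text{if } n\ge(2+\log m)^{C},
\end{equation}
and
\begin{equation}\label{eq:A-polylog}
 S_{m,n}\ge\frac{c\,n^{(m+1)/2}}{(2+\log m)^{C/2}}
 \qquad\text{for every } n\ge1.
\end{equation}
More generally, for each $\kappa\ge1$ there are $c_\kappa,C_\kappa>0$ such that
\begin{equation}\label{eq:A-rectangular}
 S_{m,\mathbf n}\ge c_\kappa\,n_m^{1/2}\prod_{j=1}^m n_j^{1/2}
 \qquad\text{if } n_1\ge(2+\log m)^{C_\kappa}\text{ and }n_m\le n_1^\kappa.
\end{equation}
\end{maintheorem}

Together with \eqref{eq:known-upper}, this determines the order of $S_{m,n}$ uniformly in the degree.

\begin{corollary}[The order of the minimum]\label{cor:order}
There are absolute constants $c,C>0$ such that
\[
 c\le\frac{S_{m,n}}{n^{(m+1)/2}}\le C
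\]
whenever $n\ge m^{6/5}$, and also whenever $n$ is a Hadamard order with $n\ge(2+\log m)^C$.
\end{corollary}

Theorem~\ref{thm:A} is deduced from a Khinchin inequality. For a real $m$-linear form $g$, let $\|g\|_q$ be its $L^q$ norm at independent uniform sign vectors. Thus $\|g\|_2$ is the Euclidean norm of the coefficients. A \emph{partial index} $S$ consists of a set of $|S|$ slots together with one index in each of them. We write $\partial_Sg$ for the form obtained by inserting the corresponding basis vectors in those slots. Call $g$ \emph{$R$-spread} if
\[
 \|\partial_Sg\|_2\le R^{-|S|}\|g\|_2
 \qquad\text{for every partial index }S.
\]
This is the spread condition of the sunflower literature \cite{ALWZ}, applied to the squared coefficients. Every sign form is $\sqrt{n_1}$-spread.

\begin{maintheorem}[A Khinchin inequality independent of the degree]\label{thm:B}
For each $\kappa\ge1$ there are $c_\kappa,C_\kappa>0$ with the following property. Let $m\ge1$ and $R\ge(2+\log m)^{C_\kappa}$. If $g$ is an $R$-spread real $m$-linear form, in any dimensions, and $\|g\|\le R^\kappa\|g\|_2$, then
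\[
 \|g\|_1\ge c_\kappa\|g\|_2.
\]
\end{maintheorem}

Neither hypothesis on $g$ can be omitted. The product $\prod_k\sum_{i\le n}x^{(k)}_i$ is $\sqrt n$-spread, and the ratio of its $L^1$ and $L^2$ norms is exponentially small in $m$. A product of $t$ factors $x^{(k)}_1+x^{(k)}_2$ satisfies $\|g\|=2^{t/2}\|g\|_2$ and $\|g\|_1=2^{-t/2}\|g\|_2$.

We next turn to symmetric forms. Let $S^{\sym}_{m,n}$ be the least norm of a sign form on $(\ell_\infty^n)^m$ that is invariant under permutations of its arguments, and put
\[
 C_m^{\sym}:=\sup_{n\ge1}\frac{S_{m,n}^{\sym}}{n^{(m+1)/2}}.
\]
Improving an estimate of Boas \cite{Boas}, the authors of \cite{PRT} showed with random signs that $C_m^{\sym}\le C_0\sqrt{m!}$. They asked whether $C_m^{\sym}/\sqrt{m!}$ stays away from zero. In large dimension, structured signs do better than their bound by a power of the degree.

Let $\Sid_{m,n}$ be the least constant such that $\sum_\alpha|c_\alpha|\le\Sid_{m,n}\sup_{\mathbb D^n}|P|$ for every complex $m$-homogeneous polynomial $P(z)=\sum_\alpha c_\alpha z^\alpha$ in $n$ variables.

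\begin{maintheorem}[Symmetric forms]\label{thm:C}
There are absolute constants $c,C>0$ such that, for $m\ge2$ and $n\ge(3m)^{19}$,
\begin{equation}\label{eq:C-sym}
 S_{m,n}^{\sym}\le C\,m^{-1/4}\sqrt{m!}\;n^{(m+1)/2}
\end{equation}
and
\begin{equation}\label{eq:C-sidon}
 \Sid_{m,n}\ge c\,m^{1/4}\sqrt{\frac{n^{m-1}}{m!}}.
\end{equation}
\end{maintheorem}

For comparison, \cite[Theorem~C]{PTpoly} gives \eqref{eq:C-sidon} without the factor $m^{1/4}$, in the range $n\ge m^2$.

These results do not close either problem completely. We do not obtain a universal constant when $n<(2+\log m)^C$, and we prove no new bound for the Bohnenblust--Hille constants of arbitrary forms. The question about $C_m^{\sym}$ also remains open. Theorem~\ref{thm:C} shows that a positive answer would have to come from dimensions below $(3m)^{19}$.

To prove Theorem~\ref{thm:B}, we insert random signs in one slot at a time and follow the squared $L^2$ norm of the remaining form. This is a martingale, and each increment is governed by the off-diagonal part of a Gram matrix. Testing the form on slightly correlated signs bounds the sum of these parts over all slots. Some slot therefore has a very small increment, provided that no single index carries much weight. The main work is to show that small weights persist until only boundedly many slots are left. It is done by an interpolation inequality for two auxiliary norms.

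The role of Gram matrices is familiar from the theory of chaos of fixed degree \cite{Latala,NualartPeccati}. Separating influential variables and large eigenvalues is also familiar from the structure theory of polynomial threshold functions \cite{Kane}. The constants in those results depend on the degree.

Theorem~\ref{thm:C} is independent of the other two. It modifies the Hadamard chains of \cite{PellegrinoRaposo,PRT} so that the indices are visited in increasing order.

\section{Gram matrices and correlated signs}\label{sec:gram}

In Sections~\ref{sec:gram}--\ref{sec:proofB}, a \emph{form} of degree $u$ is a real multilinear form on $\R^{n_1}\times\cdots\times\R^{n_u}$, and a form of degree zero is a scalar. We write $g^k[z]$ for the form obtained by inserting the vector $z$ in slot $k$. The letter $x$ denotes a uniform sign vector, and $|z|$ is the Euclidean norm. For a square matrix $M$, we denote by $M^\circ$ the matrix with the same off-diagonal entries and zero diagonal.

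We use two elementary facts. First, $\|\partial_Sg\|\le\|g\|$. Second, if $S$ runs through the partial indices on a fixed set of slots, then
\begin{equation}\label{eq:parseval}
 \sum_S\|\partial_Sg\|_2^2=\|g\|_2^2.
\end{equation}
We also use the classical Khinchin inequality
\begin{equation}\label{eq:khinchin}
 \|\langle w,x\rangle\|_{2p}\le\sqrt{2p}\,|w|\qquad(p\ge1).
\end{equation}

The second part of the next lemma is a form of the Hanson--Wright inequality. Its proof follows \cite{RudelsonVershynin}.

\begin{lemma}\label{lem:quadratic}
Let $M$ be a real positive semidefinite matrix and let $p\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\|x^\T Mx\|_p\le2p\tr M$.
\item If $\tr M\le s$, where $1/2\le s\le1$, and $\|M\|_\op\le1/(12p)$, then
\[
 \|x^\T Mx\|_p\le s\exp\bigl(64p\,\|M^\circ\|_\HS^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), diagonalize $M$ and apply the triangle inequality and \eqref{eq:khinchin}.

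For (ii), put $E:=pM^\circ/s$. Since $M^\circ$ is a difference of two positive semidefinite matrices of norm at most $\|M\|_\op$, we have $\|E\|_\op\le1/6$. The inequality $y\le se^{y/s-1}$ and the identity $x^\T Mx=\tr M+x^\T M^\circ x$ give
\[
 \E(x^\T Mx)^p\le s^p\,\E\exp(x^\T Ex).
\]
For a set $I$ of indices, let $E_I$ be obtained from $E$ by keeping only the entries with column in $I$ and row outside $I$. Then $x^\T Ex$ is the average of $4\langle x,E_Ix\rangle$ over all $I$, so by convexity it suffices to consider a fixed $I$. Let $\gamma$ be a standard Gaussian vector. Using $\cosh t\le e^{t^2/2}$ first outside $I$ and then on $I$, we obtain
\[
 \E e^{4\langle x,E_Ix\rangle}
 \le\E e^{8|E_Ix|^2}
 =\E e^{4\langle E_Ix,\gamma\rangle}
 \le\E e^{8|E_I^\T\gamma|^2}
 =\det\bigl(\mathrm{Id}-16E_IE_I^\T\bigr)^{-1/2}.
\]
Since $16\|E_I\|_\op^2\le1/2$, the last expression is at most $\exp(16\|E\|_\HS^2)\le\exp(64p^2\|M^\circ\|_\HS^2)$.
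\end{proof}

The following construction is the usual Gaussian rounding, with the sine correction used by Krivine \cite{Krivine}.

\begin{lemma}\label{lem:covariance}
Let $0<\tau\le1/16$. Let $\sigma$ be a real positive semidefinite matrix with trace at most $1$ and all diagonal entries at most $\tau$. There is a random sign vector $\xi$ such that
\[
 \E\,\xi\xi^\T=\mathrm{Id}+\tau^{-1/2}\sigma^\circ.
\]
\end{lemma}

\begin{proof}
Put $E:=\sigma^\circ$ and $t:=\tau^{-1/2}$. Then
\[
 E\succeq-\tau\,\mathrm{Id},\qquad |E_{ij}|\le\tau,\qquad
 \sum_jE_{ij}^2\le(\sigma^2)_{ii}\le\tau.
\]
Let $G$ have diagonal entries $1$ and off-diagonal entries $\sin(\frac\pi2tE_{ij})$. Then $G=\mathrm{Id}+\frac\pi2tE+F$ with $|F_{ij}|\le t^3|E_{ij}|^3$. The absolute row sums of the symmetric matrix $F$ are at most $t^3\tau^2=\sqrt\tau$. Hence
\[
 G\succeq\Bigl(1-\frac\pi2\sqrt\tau-\sqrt\tau\Bigr)\mathrm{Id}\succeq0.
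\]
Let $\xi$ be the vector of signs of a centered Gaussian vector with covariance $G$. For $i\ne j$ we have $\E\,\xi_i\xi_j=\frac2\pi\arcsin G_{ij}=tE_{ij}$.
\end{proof}

Let $g\ne0$ be a form and put $K(g):=\|g\|/\|g\|_2\ge1$. The \emph{Gram matrix} of slot $k$ is the symmetric matrix $\rho_k$ defined by
\begin{equation}\label{eq:gram}
 \|g^k[z]\|_2^2=\|g\|_2^2\;z^\T\rho_kz.
\end{equation}
It is positive semidefinite and has trace $1$. Given a threshold $\tau$, an index $i$ of slot $k$ is \emph{heavy} if $(\rho_k)_{ii}>\tau$. Let $\Delta_k$ be the coordinate projection onto the indices that are not heavy, and set
\begin{equation}\label{eq:sigma}
 \sigma_k:=\Delta_k\rho_k\Delta_k,
 \qquad
 v_k:=\|\sigma_k^\circ\|_\HS.
\end{equation}

\begin{proposition}\label{prop:budget}
Let $0<\tau\le1/16$. For each slot $k$, let $\lambda_k>0$ be an upper bound for the eigenvalues of $\sigma_k^\circ$. Then
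\begin{equation}\label{eq:budget}
 \sum_k\frac{v_k^2}{\lambda_k}\log\Bigl(1+\frac{\lambda_k}{\sqrt\tau}\Bigr)
 \le4\log K(g).
\end{equation}
\end{proposition}

\begin{proof}
Put $t:=\tau^{-1/2}$ and $\Sigma_k:=\mathrm{Id}+t\sigma_k^\circ$. These matrices are positive definite. By Lemma~\ref{lem:covariance}, there are independent sign vectors $\xi^{(k)}$ with second moment matrices $\Sigma_k$. Let $\mathbf a$ be the coefficient tensor of $g$. Jensen's inequality for the spectral measure of $\Sigma_1\otimes\cdots\otimes\Sigma_u$ at $\mathbf a$ gives
\[
 \|g\|^2\ge\E\,g(\xi^{(1)},\ldots,\xi^{(u)})^2
 =\langle\mathbf a,(\Sigma_1\otimes\cdots\otimes\Sigma_u)\mathbf a\rangle
 \ge\|g\|_2^2\exp\Bigl(\sum_k\tr(\rho_k\log\Sigma_k)\Bigr).
\]

Fix $k$ and omit it from the notation. Write $\sigma=E+D$ with $E=\sigma^\circ$, so that $0\preceq D\preceq\tau\,\mathrm{Id}$ and $\tr(DE)=0$. Since $\log\Sigma=\Delta(\log\Sigma)\Delta$,
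\[
 \tr(\rho\log\Sigma)=\tr(E\log\Sigma)-\tr\bigl(D(tE-\log\Sigma)\bigr).
\]
For $y>-1$ one has $0\le y-\log(1+y)\le y\log(1+y)$. Thus $0\preceq tE-\log\Sigma\preceq tE\log\Sigma$, and
\[
 \tr(\rho\log\Sigma)\ge(1-t\tau)\tr(E\log\Sigma)\ge\frac12\tr(E\log\Sigma).
\]
Finally, $\mu\mapsto\log(1+t\mu)/\mu$ is decreasing on $(-1/t,\infty)$. Summing over the eigenvalues of $E$ gives
\[
 \tr(E\log\Sigma)\ge\frac{v^2}{\lambda}\log(1+t\lambda),
\]
and \eqref{eq:budget} follows.
\end{proof}

\section{Two auxiliary norms}\label{sec:norms}

In this section and the next, fix $m\ge1$ and $0<\theta\le1/8$, and put
\begin{equation}\label{eq:parameters}
 p:=16+\log m,\qquad
 \lambda:=\frac{\theta}{128p^2},\qquad
 \eps:=\lambda^{2/\theta},\qquad
 \tau:=\eps^{12}.
\end{equation}
We also fix a number $L\ge\tau^{-6}$. These choices give
\begin{equation}\label{eq:small}
 p\lambda\le10^{-4},\qquad
 \eps\le\lambda^{16},\qquad
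 32p\tau\le\eps,\qquad
 2\sqrt\tau\le\lambda.
\end{equation}

A map $z:\{-1,1\}^n\to[-1,1]^n$ is \emph{admissible} if it has one of the following two forms:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $z(x)=Dx$, where $D$ is a coordinate projection, possibly the identity;
\item $z(x)=\phi(x)Ux$, where $\phi$ takes values in $\{0,1\}$ and $\|U\|_\op\le1-\eps$.
\end{enumerate}
In both cases $z(x)=\phi(x)Ux$ for some $\{0,1\}$-valued $\phi$ and some contraction $U$. If $z$ is admissible and $\Delta$ is a coordinate projection, then $\Delta z$ is admissible.

Define $N(g):=|g|$ in degree zero. For $g$ of degree $u\ge1$, define recursively
\begin{equation}\label{eq:N}
 N(g)^p:=\frac1u\sum_{k=1}^u\ \sup_{z\text{ admissible}}\E\,N\bigl(g^k[z(x)]\bigr)^p.
\end{equation}
Induction on the degree shows that $N$ is a norm and that
\begin{equation}\label{eq:N-between}
 \|g\|_p\le N(g)\le\|g\|.
\end{equation}
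The second norm measures all the forms $\partial_Sg$ at once. Set
\begin{equation}\label{eq:H}
 H(g)^p:=\sum_SL^{p|S|}N(\partial_Sg)^p,
 \qquad
 h_k(g)^p:=\sup_{z\text{ admissible}}\E\,H\bigl(g^k[z(x)]\bigr)^p.
\end{equation}
The sum runs over all partial indices, including the empty one.

\begin{lemma}\label{lem:H}
If $g$ has degree $u\ge1$, then
\[
 H(\partial_Sg)\le L^{-|S|}H(g)\quad\text{for every }S,
 \qquad
 \frac1u\sum_{k=1}^uh_k(g)^p\le H(g)^p.
\]
\end{lemma}

\begin{proof}
The quantity $L^{p|S|}H(\partial_Sg)^p$ is the part of the sum defining $H(g)^p$ that comes from the partial indices extending $S$. This proves the first inequality. For the second, \eqref{eq:N} gives
\[
 \sum_kh_k(g)^p
 \le\sum_SL^{p|S|}\sum_{k\text{ not a slot of }S}\ \sup_z\E\,N\bigl((\partial_Sg)^k[z(x)]\bigr)^p
 =\sum_SL^{p|S|}(u-|S|)N(\partial_Sg)^p.
\]
The right-hand side is at most $uH(g)^p$.
\end{proof}

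The next inequality is the main step of the paper. It is proved in Section~\ref{sec:slots}.

\begin{proposition}\label{prop:interpolation}
Every form $g$ of degree at most $m$ satisfies
\begin{equation}\label{eq:interpolation}
 N(g)\le2\,\|g\|_2^{1/2-2\theta}\,\|g\|^{2\theta}\,H(g)^{1/2}.
\end{equation}
\end{proposition}

Because $H$ appears with an exponent smaller than one, we can apply \eqref{eq:interpolation} to every $\partial_Sg$ and solve for $H(g)$. For a form $g$, put
\begin{equation}\label{eq:D}
 \mathcal D(g):=\sum_{|S|=1}\|\partial_Sg\|_p^p.
\end{equation}

\begin{corollary}\label{cor:derivatives}
For each $\kappa\ge1$ there is $C_\kappa$ with the following property. If $R\ge(2+\log m)^{C_\kappa}$ and $g$ is an $R$-spread form of degree $m$ with $\|g\|_2=1$ and $\|g\|\le R^\kappa$, then
\[
 \mathcal D(g)\le\bigl(5R^{-1/16}\bigr)^p.
\]
\end{corollary}

\begin{proof}
Take $\theta:=1/(64\kappa)$ and $L:=R^{1/8}$. By \eqref{eq:parameters},
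\[
 \tau^{-6}=(128p^2/\theta)^{144/\theta}.
\]
So a suitable $C_\kappa$ ensures both $L\ge\tau^{-6}$ and $R\ge e^{16}$.

Write $H:=H(g)$. We have $\|\partial_Sg\|_2\le1$ and $\|\partial_Sg\|^{2\theta}\le R^{1/32}$. Hence Proposition~\ref{prop:interpolation} and Lemma~\ref{lem:H} give
\[
 L^{|S|}N(\partial_Sg)\le2R^{1/32}H^{1/2}L^{|S|/2}\|\partial_Sg\|_2^{1/4}.
\]
Since $g$ is $R$-spread and $p\ge16$,
\[
 L^{p|S|/2}\|\partial_Sg\|_2^{p/4}
 \le L^{p|S|/2}R^{-p|S|/8}\|\partial_Sg\|_2^2
 =R^{-p|S|/16}\|\partial_Sg\|_2^2
 \le m^{-|S|}\|\partial_Sg\|_2^2.
\]
By \eqref{eq:parseval}, the sum of the last expression over all $S$ is $(1+1/m)^m\le e$. Therefore $H^p\le e\,2^pR^{p/32}H^{p/2}$, which gives $H\le5R^{1/16}$. Finally, $\mathcal D(g)\le L^{-p}H^p$ by \eqref{eq:N-between}.
\end{proof}

\section{Regular and exceptional slots}\label{sec:slots}

For $0\le u\le m$, put
\[
 \theta_u:=\theta+\frac\theta p\sum_{j=1}^u\frac1j,
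 \qquad
 B_u:=\Bigl(1+\frac1m\Bigr)^{u/(2p)}.
\]
Then $\theta\le\theta_u\le2\theta$ and $B_u\le2$. We shall prove by induction that every form $g$ of degree $u$ satisfies
\begin{equation}\label{eq:induction}
 N(g)\le B_u\,\|g\|_2^{1/2-\theta_u}\,\|g\|^{\theta_u}\,H(g)^{1/2}.
\end{equation}
Since $\|g\|_2\le\|g\|$, this implies \eqref{eq:interpolation}. In degree zero, \eqref{eq:induction} is an equality.

Assume \eqref{eq:induction} in degree $u-1$, and fix a form $g\ne0$ of degree $u$. Put
\[
 \vartheta:=\theta_{u-1},\qquad
 a:=\frac12-\vartheta\in\Bigl[\frac14,\frac12\Bigr],\qquad
 W:=B_{u-1}\|g\|_2^a\|g\|^\vartheta,
\]
and abbreviate $H:=H(g)$ and $h_k:=h_k(g)$. For a map $w:\{-1,1\}^{n_k}\to\R^{n_k}$, define
\[
 \mathcal N_k(w):=\frac1W\Bigl(\E\,N\bigl(g^k[w(x)]\bigr)^p\Bigr)^{1/p},
 \qquad
 Q_k(w):=\bigl\|w(x)^\T\rho_kw(x)\bigr\|_p,
\]
and let $\|w\|_\infty:=\max_x\|w(x)\|_\infty$. The functional $\mathcal N_k$ is subadditive. Heavy indices, and the quantities in \eqref{eq:sigma}, refer to the threshold $\tau$ of \eqref{eq:parameters}.

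\begin{lemma}\label{lem:branch}
Let $k$ be a slot.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta\ge1$ and $w/\beta$ is admissible, then
\[
 \mathcal N_k(w)\le\beta^{1/2}\,\|w\|_\infty^\vartheta\,Q_k(w)^{a/2}\,h_k^{1/2}.
\]
\item If $z$ is admissible, then $\mathcal N_k(z-\Delta_kz)\le\tau^2H^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every vector $y$, the induction hypothesis and \eqref{eq:gram} give
\begin{equation}\label{eq:pointwise}
 N(g^k[y])\le W\,(y^\T\rho_ky)^{a/2}\,\|y\|_\infty^\vartheta\,H(g^k[y])^{1/2}.
\end{equation}
Take $y=w(x)$ and apply the Cauchy--Schwarz inequality. The $L^{2p}$ norm of $(w^\T\rho_kw)^{a/2}$ is at most $Q_k(w)^{a/2}$, because $ap\le p$. The $L^{2p}$ norm of $H(g^k[w])^{1/2}$ is at most $(\beta h_k)^{1/2}$. This proves (i).

For a basis vector $e_i$, \eqref{eq:pointwise} and Lemma~\ref{lem:H} give $N(g^k[e_i])\le W(H/L)^{1/2}$. There are at most $1/\tau$ heavy indices, and $|z_i|\le1$ for each of them. Since $L\ge\tau^{-6}$, part (ii) follows.
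\end{proof}

Call slot $k$ \emph{regular} if $\|\sigma_k\|_\op\le\lambda$, and \emph{exceptional} otherwise. Set
\[
 \Gamma_k:=\exp(16pv_k^2)\quad\text{if $k$ is regular},
 \qquad
 \Gamma_k:=1\quad\text{if $k$ is exceptional}.
\]

\begin{lemma}\label{lem:regular}
Let $k$ be regular and let $z$ be admissible. Then $\mathcal N_k(\Delta_kz)\le\Gamma_kh_k^{1/2}$. If slot $k$ has a heavy index, then
\[
 \mathcal N_k(\Delta_kz)\le\Bigl(1-\frac\tau8\Bigr)\Gamma_kh_k^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $s:=1-\tau$ if there is a heavy index, and $s:=1$ otherwise. Then $\tr\sigma_k\le s$. We claim that
\begin{equation}\label{eq:regular-Q}
 Q_k(\Delta_kz)=\|z^\T\sigma_kz\|_p\le s\exp(64pv_k^2).
\end{equation}
If $z=Dx$, this is Lemma~\ref{lem:quadratic}(ii) for $M=D\sigma_kD$.

Otherwise $z=(1-\eps)\phi\,U_1x$ for a contraction $U_1$. The matrix $M:=U_1^\T\sigma_kU_1$ has trace at most $s$, has norm at most $\lambda$, and satisfies
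\[
 \|M^\circ\|_\HS^2\le\|\sigma_k\|_\HS^2\le v_k^2+\tau.
\]
Lemma~\ref{lem:quadratic}(ii) again gives \eqref{eq:regular-Q}, because $(1-\eps)^2e^{64p\tau}\le1$ by \eqref{eq:small}.

Now apply Lemma~\ref{lem:branch}(i) to the admissible map $\Delta_kz$, with $\beta=1$, and use $1/8\le a/2\le1/4$.
\end{proof}

In an exceptional slot we remove the large eigenvalues. The remaining part has smaller $L^2$ norm, while the removed part has much smaller supremum norm.

\begin{lemma}\label{lem:exceptional}
Let $k$ be exceptional and let $z$ be admissible. Then
\[
 \mathcal N_k(\Delta_kz)\le\Bigl(1-\frac\tau8\Bigr)h_k^{1/2}.
\]
\end{lemma}

\begin{proof}
We omit the subscript $k$. Let $P$ be the spectral projection of $\sigma$ for the eigenvalues larger than $\lambda^2$. Then $P=P\Delta=\Delta P$ and $P\preceq\lambda^{-2}\sigma$. Consequently,
\[
 P_{ii}\le\tau\lambda^{-2},\qquad \tr P\le\lambda^{-2}.
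\]
Write $z=\phi\,Ux$ with $U$ a contraction, and let $\chi(x)$ be the indicator of the event $\|PUx\|_\infty\le\eps$. The $i$th row of $PU$ has squared length at most $P_{ii}$. Markov's inequality and \eqref{eq:khinchin} therefore give
\[
 \PP(\chi=0)\le\eps^{-2p}(2p)^p\sum_iP_{ii}^p
 \le\eps^{-2p}(2p)^p\,\tau^{p-1}\lambda^{-2p}.
\]
Since $\tau=\eps^{12}$, it follows that
\begin{equation}\label{eq:rare}
 \PP(\chi=0)^{1/(2p)}\le\frac{\sqrt{2p}\,\tau^{1/4}}{\eps\lambda}\le\eps.
\end{equation}

Decompose $\Delta z=w_1+w_2+w_3$, where
\[
 w_1:=\chi\,(\Delta-P)z,\qquad
 w_2:=\chi\,Pz,\qquad
 w_3:=(1-\chi)\Delta z.
\]
Then $\|w_1\|_\infty\le1+\eps$, $\|w_2\|_\infty\le\eps$ and $\|w_3\|_\infty\le1$. The operators $\Delta-P$, $P$ and $\Delta$ are orthogonal projections. Hence each $(1-\eps)w_j$ is admissible, and Lemma~\ref{lem:branch}(i) applies with $\beta^{1/2}=(1-\eps)^{-1/2}\le1+\eps$.

For $w_1$, consider $M:=U^\T(\Delta-P)\sigma(\Delta-P)U$. Since $\sigma$ has an eigenvalue larger than $\lambda$,
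\[
 \tr M\le1-\lambda,\qquad \|M\|_\op\le\lambda^2,\qquad \|M\|_\HS^2\le\lambda^2.
\]
Lemma~\ref{lem:quadratic}(ii) gives $Q(w_1)\le(1-\lambda)e^{64p\lambda^2}\le e^{-\lambda/2}$. Thus
\[
 \|w_1\|_\infty^\vartheta Q(w_1)^{a/2}\le(1+\eps)e^{-\lambda/16}.
\]
For $w_2$, Lemma~\ref{lem:quadratic}(i) gives $Q(w_2)\le2p$. Thus
\[
 \|w_2\|_\infty^\vartheta Q(w_2)^{a/2}\le2p\,\eps^\theta=2p\lambda^2.
\]
For $w_3$, the Cauchy--Schwarz inequality, Lemma~\ref{lem:quadratic}(i) and \eqref{eq:rare} give $Q(w_3)\le4p\eps\le1$. Thus
\[
 \|w_3\|_\infty^\vartheta Q(w_3)^{a/2}\le(4p\eps)^{1/8}\le2p\,\eps^\theta=2p\lambda^2.
\]
Adding the three estimates and using \eqref{eq:small}, we find
\[
 \mathcal N(\Delta z)
 \le\bigl(e^{2\lambda^2-\lambda/16}+8p\lambda^2\bigr)h^{1/2}
 \le\Bigl(1-\frac{\lambda}{32}\Bigr)h^{1/2}
 \le\Bigl(1-\frac\tau8\Bigr)h^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
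We complete the induction step for \eqref{eq:induction}. Let $z$ be admissible in slot $k$. If $k$ is regular and has no heavy index, then $\Delta_kz=z$, and Lemma~\ref{lem:regular} gives $\mathcal N_k(z)\le\Gamma_kh_k^{1/2}$. In every other case, Lemmas~\ref{lem:branch}(ii), \ref{lem:regular} and~\ref{lem:exceptional} give
\[
 \mathcal N_k(z)\le\Gamma_k\Bigl[\Bigl(1-\frac\tau8\Bigr)h_k^{1/2}+\frac\tau8\cdot8\tau H^{1/2}\Bigr].
\]
The bracket is a convex combination, and $(8\tau)^{2p}\le1/m$. In all cases, therefore,
\[
 \mathcal N_k(z)^{2p}\le\Gamma_k^{2p}\Bigl(h_k^p+\frac{H^p}m\Bigr).
\]
The definition \eqref{eq:N}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:H} now yield
\begin{equation}\label{eq:average}
 \Bigl(\frac{N(g)}W\Bigr)^{2p}
 \le\Bigl(\frac1u\sum_{k=1}^u\Gamma_k^{2p}\Bigr)\Bigl(1+\frac1m\Bigr)H^p.
\end{equation}

For a regular slot, $v_k^2\le\|\sigma_k\|_\op\tr\sigma_k\le\lambda$. Since $32p^2\lambda\le1$, this gives
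\[
 \Gamma_k^{2p}=\exp(32p^2v_k^2)\le1+64p^2v_k^2.
\]
Apply Proposition~\ref{prop:budget} with $\lambda_k=\lambda$ in the regular slots and $\lambda_k=1$ in the others. This is allowed because $\sigma_k^\circ\preceq\sigma_k$. As $\lambda\ge2\sqrt\tau$, we obtain
\[
 \sum_{k\text{ regular}}v_k^2\le4\lambda\log K(g).
\]
Hence
\[
 \frac1u\sum_{k=1}^u\Gamma_k^{2p}
 \le1+\frac{256p^2\lambda}{u}\log K(g)
 \le K(g)^{2\theta/u}.
\]
Substitution in \eqref{eq:average} gives
\[
 N(g)\le W\Bigl(1+\frac1m\Bigr)^{1/(2p)}K(g)^{\theta/(pu)}H^{1/2}.
\]
Since $\theta_u-\theta_{u-1}=\theta/(pu)$, this is \eqref{eq:induction} in degree $u$.
\end{proof}

\section{Proof of Theorem~B}\label{sec:proofB}

Fix $\kappa\ge1$, and let $p=16+\log m$ as before. Put
\[
 \Theta:=512\kappa,\qquad u_0:=\lceil144\,\Theta^2\rceil.
\]
Choose $C_\kappa$ so large that Corollary~\ref{cor:derivatives} applies and that $R\ge(2+\log m)^{C_\kappa}$ implies
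\begin{equation}\label{eq:R-large}
 R^{1/16}\ge200,
 \qquad
 \Theta R^{-1/64}(1+\log m)\le\frac1{144}.
\end{equation}
Call a form $f$ \emph{balanced} if
\[
 \|f\|\le R^\kappa,\qquad
 \bigl|\|f\|_2^2-1\bigr|\le\frac12,\qquad
 \mathcal D(f)\le\bigl(10R^{-1/16}\bigr)^p.
\]

\begin{lemma}\label{lem:best-slot}
A balanced form $f$ of degree $u\ge1$ has a slot $k$ such that
\[
 \operatorname{Var}\bigl(\|f^k[x]\|_2^2\bigr)
 \le\frac92\Bigl(\frac{\Theta^2}{u^2}+\frac{\Theta R^{-1/64}}{u}\Bigr).
\]
\end{lemma}

\begin{proof}
If $|S|=1$, then $\|\partial_Sf\|_2\le\|\partial_Sf\|_p\le10R^{-1/16}$. Thus every diagonal entry of every Gram matrix of $f$ is at most $200R^{-1/8}\le R^{-1/16}$.

Use Proposition~\ref{prop:budget} with the threshold $R^{-1/16}$. No index is heavy, so $v_k=\|\rho_k^\circ\|_\HS$. We may take $\lambda_k:=\max\{v_k,R^{-1/64}\}$. Each logarithm on the left of \eqref{eq:budget} is then at least $\frac1{64}\log R$, whereas $\log K(f)\le2\kappa\log R$. Therefore
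\[
 \sum_{k=1}^u\frac{v_k^2}{\lambda_k}\le\Theta.
\]
Some slot satisfies $v_k^2\le\Theta\lambda_k/u$, and hence
\[
 v_k^2\le\frac{\Theta^2}{u^2}+\frac{\Theta R^{-1/64}}u.
\]
By \eqref{eq:gram}, the variance in question is $2\|f\|_2^4v_k^2\le\frac92v_k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Normalize $\|g\|_2=1$. Starting from $f=g$, repeat the following step as long as $f$ is balanced and has degree greater than $u_0$. Choose the slot given by Lemma~\ref{lem:best-slot}, and insert in it a new independent uniform sign vector. Let $\tilde g$ be the form at which the procedure stops.

For every form $f$ and every slot $k$,
\[
 \E\|f^k[x]\|_2^2=\|f\|_2^2,\qquad
 \E\|f^k[x]\|_1=\|f\|_1,\qquad
 \E\,\mathcal D(f^k[x])\le\mathcal D(f),
\]
and $\|f^k[x]\|\le\|f\|$. In particular, the squared $L^2$ norms form a martingale. Lemma~\ref{lem:best-slot} and \eqref{eq:R-large} give
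\[
 \E\bigl(\|\tilde g\|_2^2-1\bigr)^2
 \le\frac92\Bigl(\frac{\Theta^2}{u_0}+\Theta R^{-1/64}(1+\log m)\Bigr)
 \le\frac1{16}.
\]
So the second condition in the definition of a balanced form fails for $\tilde g$ with probability at most $1/4$. By Corollary~\ref{cor:derivatives} and Markov's inequality, the third fails with probability at most $2^{-p}\le1/4$. The first always holds. With probability at least $1/2$, the form $\tilde g$ is therefore balanced, and then its degree is at most $u_0$.

A form $f$ of degree $u$ satisfies $\|f\|_4^4\le3^u\|f\|_2^4$. This follows by applying $\|\langle w,x\rangle\|_4^4\le3|w|^4$ in each slot, together with Minkowski's inequality. H\"older's inequality then gives $\|f\|_1\ge\|f\|_2^3/\|f\|_4^2\ge3^{-u/2}\|f\|_2$. We conclude that
\[
 \|g\|_1=\E\|\tilde g\|_1\ge\frac1{2\sqrt2}\,3^{-u_0/2},
\]
and $u_0$ depends only on $\kappa$.
\end{proof}

\section{Proof of Theorem~A}\label{sec:proofA}

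\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A$ be a sign form in dimensions $\mathbf n$, with $n_m\le n_1^\kappa$, and put $\Pi:=\prod_{j<m}n_j^{1/2}$. We must bound $\|A\|$ below by a multiple of $n_m\Pi$, so we may assume that $\|A\|\le n_m\Pi$.

For $1\le i\le n_m$, let $g_i:=A(\cdot,\ldots,\cdot,e_i)$. This is a sign form of degree $m-1$ with $\|g_i\|_2=\Pi$. It is $R$-spread for $R:=\sqrt{n_1}$, and
\[
 \|g_i\|\le\|A\|\le n_m\|g_i\|_2\le R^{2\kappa}\|g_i\|_2.
\]
If $n_1$ is at least a sufficiently large power of $2+\log m$, depending on $\kappa$, then Theorem~\ref{thm:B} applies with $2\kappa$ in place of $\kappa$. Optimizing in the last slot and averaging in the others gives
\[
 \|A\|
 =\max_{x^{(1)},\ldots,x^{(m-1)}}\sum_{i=1}^{n_m}\bigl|g_i(x^{(1)},\ldots,x^{(m-1)})\bigr|
 \ge\sum_{i=1}^{n_m}\|g_i\|_1
 \ge c_\kappa\,n_m\Pi.
\]
This proves \eqref{eq:A-rectangular}, and the case $\kappa=1$ is \eqref{eq:A-constant}. If $n<(2+\log m)^C$, then
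\[
 \|A\|\ge\|A\|_2=n^{m/2}\ge\frac{n^{(m+1)/2}}{(2+\log m)^{C/2}}.
\]
Together with \eqref{eq:A-constant}, this proves \eqref{eq:A-polylog}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The upper bounds are \eqref{eq:known-upper} and its version for Hadamard orders. The lower bound is \eqref{eq:A-constant}, except when $m^{6/5}\le n<(2+\log m)^C$. This occurs for only finitely many pairs $(m,n)$, and these are covered by \eqref{eq:A-polylog}.
\end{proof}

\section{Ordered Hadamard chains}\label{sec:chains}

From now on, $C$ denotes an absolute constant whose value may change, and the notation of the preceding proofs is no longer in force. Let $h_+(n)$ be the least Hadamard order that is at least $n$. Powers of two show that $h_+(n)\le2n$. We also use the gap estimate
\[
 h_+(n)\le n+Cn^{1/6};
\]
see \cite[\S6]{BOS} and \cite[\S1]{PRT}. It implies
\begin{equation}\label{eq:gap}
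 h_+(\lceil y\rceil)\le\Bigl(1+\frac Cm\Bigr)y
 \qquad\text{for every real }y\ge m^2.
\end{equation}

Fix $m\ge2$. Let $q$ be the power of two with $64m^4\le q<128m^4$, and put $J:=m^2q$. For an integer $b\ge m^2J$, set
\begin{equation}\label{eq:chain-parameters}
 \ell:=qb,\qquad M:=mJ,\qquad n:=M\ell,\qquad
 k_*:=\lfloor J\log(q/m)\rfloor.
\end{equation}
Define the weights $\omega_k:=e^{-k/(2J)}$ for $k\ge0$, and note that $\sum_{k\ge1}\omega_k^2\le J$.

The next lemma provides sign matrices for which a weighted sum has nearly the smallest possible operator norm. It uses the rank-one matrices formed from the rows of a Hadamard matrix, a device that goes back to Kharaghani \cite{Kharaghani}.

\begin{lemma}\label{lem:multiplex}
There are $\ell\times\ell$ matrices $B_1,\ldots,B_{k_*}$ with entries $\pm1$ such that
\[
 \Bigl\|\sum_{k=1}^{k_*}\omega_k\zeta^kB_k\Bigr\|_\op^2
 \le\Bigl(1+\frac Cm\Bigr)J\ell
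 \qquad(\zeta\in\C,\ |\zeta|=1).
\]
\end{lemma}

\begin{proof}
For $0\le r\le q-m$, put $t_r:=-J\log(1-r/q)$. The sets
\[
 I_r:=\{k\in\mathbb Z:t_r<k\le t_{r+1}\},\qquad 0\le r<q-m,
\]
partition $\{1,\ldots,k_*\}$. On $I_r$ we have $\omega_k^2\le(q-r)/q$. Moreover,
\[
 t_{r+1}-t_r\le y_r:=\frac J{q-r-1},
 \qquad m^2\le y_r\le\frac Jm.
\]
Let $h_r:=h_+(\lceil y_r\rceil)$. Then $|I_r|\le h_r\le J$, so that $b/h_r\ge m^2$. Let $d_r:=h_+(\lceil b/h_r\rceil)$. By \eqref{eq:gap},
\begin{equation}\label{eq:hd}
 h_r\le\Bigl(1+\frac Cm\Bigr)y_r,
 \qquad
 b\le h_rd_r\le\Bigl(1+\frac Cm\Bigr)b.
\end{equation}

Choose distinct rows $w_r$, for $0\le r<q-m$, of a Hadamard matrix of order $q$. For each $r$, choose distinct rows $s_k$, for $k\in I_r$, of a Hadamard matrix of order $h_r$. Choose also a Hadamard matrix $G_r$ of order $d_r$. We regard all rows as column vectors. For $k\in I_r$, let $V_k$ be the upper left $b\times b$ corner of $(s_ks_k^\T)\otimes G_r$, and define
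\[
 B_k:=(w_rw_r^\T)\otimes V_k.
\]
All entries of $B_k$ are signs.

The matrices $s_ks_k^\T/h_r$, for $k\in I_r$, are mutually orthogonal projections. Passing to a corner does not increase the operator norm, so
\[
 \Bigl\|\sum_{k\in I_r}\omega_k\zeta^kV_k\Bigr\|_\op^2
 \le h_r^2d_r\,\frac{q-r}q.
\]
The matrices $w_rw_r^\T/q$ are mutually orthogonal projections as well. Thus \eqref{eq:hd} gives
\[
 \Bigl\|\sum_k\omega_k\zeta^kB_k\Bigr\|_\op^2
 \le\max_r\,q(q-r)h_r^2d_r
 \le\Bigl(1+\frac Cm\Bigr)qbJ\max_r\frac{q-r}{q-r-1}.
\]
The last maximum is at most $1+1/m$.
\end{proof}

Divide $\{1,\ldots,n\}$ into $M$ consecutive cells of size $\ell$, and let $c(i)\in\{1,\ldots,M\}$ be the cell containing $i$. Call $(i_1,\ldots,i_m)$ an \emph{ordered path} if
\[
 1\le c(i_{j+1})-c(i_j)\le k_*\qquad(1\le j<m).
\]

\begin{proposition}\label{prop:chain}
There is an $m$-linear form $F$ whose coefficients are $\pm1$ on the ordered paths and $0$ elsewhere, and which satisfies
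\[
 |F(z^{(1)},\ldots,z^{(m)})|\le C\,\frac{m^{-1/4}\,n^{(m+1)/2}}{\sqrt{m!}}
\]
for all complex vectors with $\|z^{(j)}\|_\infty\le1$.
\end{proposition}

\begin{proof}
Let $T$ be the $n\times n$ matrix whose block at the pair of cells $(c,c')$ is $\omega_{c'-c}B_{c'-c}$ if $1\le c'-c\le k_*$, and zero otherwise. It is a compression of a block convolution operator on $\ell_2(\mathbb Z;\C^\ell)$. By Plancherel's theorem and Lemma~\ref{lem:multiplex},
\[
 \|T\|_\op^2\le\Bigl(1+\frac Cm\Bigr)J\ell.
\]
Define $\xi_i:=\omega_{c(i)}$ and $\eta_i:=\omega_{M-c(i)}$. Then $|\xi|^2\le J\ell$ and $|\eta|^2\le(J+1)\ell$. Writing $D(z)$ for the diagonal matrix with diagonal $z$, set
\[
 F(z^{(1)},\ldots,z^{(m)}):=e^{m/2}\,
 \xi^\T D(z^{(1)})\,T\,D(z^{(2)})\,T\cdots T\,D(z^{(m)})\,\eta.
\]
Only ordered paths have nonzero coefficients. Along such a path the weights multiply to $\omega_M=e^{-m/2}$, so the coefficient is a sign.

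Each $D(z^{(j)})$ is a contraction and $J\ell=n/m$. Hence
\[
 |F|\le Ce^{m/2}\Bigl(\frac nm\Bigr)^{(m+1)/2}.
\]
The bound $m!\le e\,m^{m+1/2}e^{-m}$ finishes the proof.
\end{proof}

Call a tuple \emph{covered} if one of its rearrangements is an ordered path. Its indices are then distinct, and exactly one rearrangement has this property.

\begin{lemma}\label{lem:coverage}
The proportion $\delta$ of tuples in $\{1,\ldots,n\}^m$ that are not covered is at most $1/(2m^2)$.
\end{lemma}

\begin{proof}
The cells of a uniform tuple are independent and uniform in $\{1,\ldots,M\}$. Two of them coincide with probability at most $\binom m2/M\le1/(128m^5)$.

Suppose that the cells are distinct and the tuple is not covered. Then one of its cells is followed by $k_*$ cells, all in $\{1,\ldots,M\}$, that contain none of the other $m-1$ indices. The probability of this event is at most
\[
 m\exp\Bigl(-\frac{(m-1)k_*}M\Bigr)
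 \le m\,e^{1/J}\,(64m^3)^{-(m-1)/m}
 \le\frac{3e^{1/J}}{8m^2}.
\]
Here we used $64^{(m-1)/m}\ge8$ and $m^{3/m}\le3$. The two probabilities add up to less than $1/(2m^2)$.
\end{proof}

\section{Proof of Theorem~C}\label{sec:proofC}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume first that $n$ has the form \eqref{eq:chain-parameters}. Let $A_0$ be the sum of the $m!$ forms obtained from $F$ by permuting its arguments. Then $A_0$ is symmetric, and its coefficients are signs on the covered tuples and zero elsewhere. By Proposition~\ref{prop:chain},
\begin{equation}\label{eq:A0}
 \|A_0\|\le Cm^{-1/4}\sqrt{m!}\;n^{(m+1)/2}.
\end{equation}

We fill the remaining coefficients by the elementary random argument of \cite[\S1]{PRT}. Give an independent uniform sign to each permutation orbit of uncovered tuples, and let $A_1$ be the resulting symmetric form. At each of the $2^{mn}$ choices of sign vectors, $A_1$ is a Rademacher sum. Its variance is at most the sum of the squared sizes of these orbits, which is at most $m!\,\delta n^m$. The expected maximum modulus of $Z$ Rademacher sums of variance at most $s^2$ is at most $s\sqrt{2\log(2Z)}$. Thus Lemma~\ref{lem:coverage} gives
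\[
 \E\|A_1\|\le\sqrt{2\,m!\,\delta n^m(mn+1)\log2}
 \le m^{-1/2}\sqrt{m!}\;n^{(m+1)/2}.
\]
For a suitable choice of signs, $A_0+A_1$ is a symmetric sign form satisfying \eqref{eq:C-sym}.

For the Sidon constant, take $P(z):=F(z,\ldots,z)$. Distinct ordered paths give distinct monomials. So $P$ has $(1-\delta)n^m/m!$ nonzero coefficients, all equal to $\pm1$. Proposition~\ref{prop:chain} yields
\[
 \Sid_{m,n}\ge\frac{n^m}{2\,m!}\cdot\frac{m^{1/4}\sqrt{m!}}{Cn^{(m+1)/2}},
\]
which is \eqref{eq:C-sidon}.

Now let $n\ge(3m)^{19}$ be arbitrary, and put $b:=\lfloor n/(mJq)\rfloor$. Since
\[
 mJq\cdot m^2J=m^7q^3<2^{21}m^{19}\le(3m)^{19},
\]
we have $b\ge m^2J$. The dimensions $n_-:=mJqb$ and $n_+:=mJq(b+1)$ both have the form \eqref{eq:chain-parameters}, and
\[
 n_-\le n\le n_+\le(1+m^{-2})\,n_-.
\]
Restricting the symmetric form in dimension $n_+$ to the first $n$ coordinates proves \eqref{eq:C-sym}. Regarding the polynomial in $n_-$ variables as a polynomial in $n$ variables proves \eqref{eq:C-sidon}. In both cases the constant changes by at most the factor $(1+m^{-2})^{(m+1)/2}$, which is bounded.
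\end{proof}

\begin{remark}[The two restrictions on the dimension]
The restriction in Theorem~\ref{thm:A} has two sources. The exponent $p$ must be of order at least $\log m$ in order to control all slots simultaneously in Corollary~\ref{cor:derivatives}. In addition, the errors from the regular slots add up along the harmonic series. In Theorem~\ref{thm:C} the exponent $19$ has not been optimized. However, the construction needs the indices of a typical tuple to lie in distinct cells, so it does not reach the dimensions $n\asymp m^2$ that give the lower bound for $C_m^{\sym}$ in \cite{PRT}.
\end{remark}

\end{document}
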